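\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the support estimate]{A short proof of the support estimate for doubly nonlinear anisotropic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciani, Vespri and Vestberg on the growth of the support for equations with measurable coefficients modeled on
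\[
\partial_t\big(|u|^{\alpha-1}u\big)-\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=0,
\]
where $\alpha\in(0,1)$ and $p_i>\alpha+1$. The proof follows one quantity, the $L^1$-norm of the solution on a half-space plus its dissipation. It needs no $L^\infty$-bound, no preliminary compactness of the support and no strong continuity in time. It also covers a larger range of exponents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent This note deals with the propagation of the support in the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
\partial_t\big(|u|^{\alpha-1}u\big)-\nabla\cdot A(x,t,u,\nabla u)=0&\text{in }S_T:=\R^N\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\R^N.
\end{cases}
\end{equation}
Here $N\ge2$, $\alpha\in(0,1)$, and the Carath\'eodory field $A$ is subject only to
\begin{align}
A(x,t,s,\xi)\cdot\xi&\ge\Lambda^{-1}\sum_{k=1}^N|\xi_k|^{p_k},\label{structure1}\\
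|A_i(x,t,s,\xi)|&\le\Lambda\Big(\sum_{k=1}^N|\xi_k|^{p_k}\Big)^{1-\frac1{p_i}},\qquad i=1,\dots,N.\label{structure2}
\end{align}
The prototype is $A_i=|\xi_i|^{p_i-2}\xi_i$.

These conditions provide no comparison principle, so supports are studied by energy methods, for which we refer to the book \cite{ADS}. Degtyarev and Tedeev \cite{DT} found two-sided bounds for the support in the case of the prototype. Measurable coefficients were treated by D\"uzg\"un, Mosconi and Vespri \cite{DMV} for $\alpha=1$, and by Ciani, Vespri and Vestberg \cite{CVV} for $\alpha\in(0,1)$.

\subsection*{Finite speed of propagation}
Set
\[
\bar p:=\Big(\frac1N\sum_{i=1}^N\frac1{p_i}\Big)^{-1},\qquad\lambda_1:=N(\bar p-\alpha-1)+\bar p.
\]

\begin{theo}\label{thm:main}
Assume that
\begin{equation}\label{range}
\alpha+1<p_i<\bar p\,(1+1/N),\qquad i=1,\dots,N.
\end{equation}
Let $u_0\in L^{1+\alpha}(\R^N)\cap L^1(\R^N)$ vanish outside $[-R_0,R_0]^N$, and let $u\in\bigcap_{i=1}^NL^{p_i}(S_T)$ solve \eqref{CP} in the sense of Definition \ref{def:sol}. Then for every $t\in(0,T]$
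\[
\supp u(\cdot,t)\subset\prod_{i=1}^N[-R_i(t),R_i(t)],\qquad
R_i(t)=R_0+\gamma\norm{u_0}_{L^1(\R^N)}^{\frac{\bar p(p_i-\alpha-1)}{\lambda_1p_i}}\,t^{\frac{N(\bar p-p_i)+\bar p}{\lambda_1p_i}},
\]
where $\gamma$ depends only on $N,\alpha,\Lambda,p_1,\dots,p_N$.
\end{theo}

This contains the main theorem of \cite{CVV} (Theorems 1.1 and 9.2 there), which has $2R_0$ in place of $R_0$ in the formula for $R_i(t)$ and makes the stronger assumption $\alpha+1<p_i<\bar p(1+\alpha/N)<N+\alpha$.

\subsection*{Plan of the proof}
The proof in \cite{CVV}, which follows \cite{DMV}, iterates a space-time integral of a power of $|u|$. Three other iterations prepare for this one. Two of them give the $L^1$--$L^\infty$ estimate that bounds the first term of the sequence. The third shows that the support is compact, so that a Sobolev embedding can be applied. The underlying energy estimates rest on a theorem of strong continuity in time.

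We iterate instead the energy
\[
E(r)=\esssup_{0<\tau<t}\int_{\{x_j>r\}}|u(x,\tau)|\dd x+\int_0^t\!\!\int_{\{x_j>r\}}|u|^{-\alpha}\sum_{i=1}^N|\partial_iu|^{p_i}\dd x\dd\tau .
\]
Testing the equation with $|u|^{-\alpha}u$ gives $E\le c\norm{u_0}_{L^1}$, so the first term is already bounded by the quantity that appears in the theorem. The same test function with a cut-off, and an embedding that requires no boundary values, give
\[
E(r+h)\le c\,h^{-p_j}\,t^{1-\theta}E(r)^{1+\delta},\qquad r\ge R_0,
\]
for explicit $\theta\in(0,1)$ and $\delta>0$. The distances needed to halve $E$ repeatedly form a geometric series, whose sum is $R_j(t)-R_0$. The three preparatory iterations thus disappear. Since only an energy inequality at almost every time is needed, so does the continuity theorem.

\subsection*{Origin of the tools}
The simplification lies in the choice of $E$; the techniques are known. A regularization of $|u|^{-\alpha}u$ is used in \cite[Lemma 8.4]{CVV} to bound the $L^1$-norm, but the gradient term is discarded there. Cut-offs depending on one coordinate come from \cite{DMV}, as does the use of a different power in each direction in Gagliardo's proof of the Sobolev inequality. We handle the time derivative by the convexity argument of Alt and Luckhaus \cite{AL}. The halving argument is Stampacchia's lemma \cite{St}, versions of which are applied to propagation problems in \cite{DGG,GG}. For isotropic equations, Andreucci and Tedeev \cite[Section 5]{AT} also estimate the support without a sup bound, by two successive iterations on annuli. None of these results is invoked below. Besides basic facts on Sobolev functions, we quote only the classical inequality \eqref{LW}.

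\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes the notation. Section \ref{sec:setting} contains the definition of solution and the embedding, and Section \ref{sec:energy} the energy estimate. Theorem \ref{thm:main} is proved in Section \ref{sec:support}.

\section{Notation}\label{sec:notation}

\begin{itemize}
\item We assume \eqref{range} throughout, and write $P:=\max_ip_i$ and $b(s):=|s|^{\alpha-1}s$, with $b(0)=0$. We abbreviate $A(x,t,u,\nabla u)$ to $A$.
\item The dissipation of a function $w$ is
\[
D[w]:=|w|^{-\alpha}\sum_{i=1}^N|\partial_iw|^{p_i}\ \text{ where }w\ne0,\qquad D[w]:=0\ \text{ where }w=0.
\]
\item For $x\in\R^N$, the point $\hat x_i\in\R^{N-1}$ is obtained by deleting the $i$th coordinate.
\item The constants $c,c_0,c_1$ depend only on $N,\alpha,\Lambda,p_1,\dots,p_N$. The value of $c$ may change between occurrences.
\end{itemize}

\section{Setting and Preliminaries}\label{sec:setting}

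We work with the class of solutions of \cite[Definition 8.1]{CVV}.

\begin{defin}\label{def:sol}
A function $u\in L^1(0,T;W^{1,1}_{\rm loc}(\R^N))\cap\bigcap_{i=1}^NL^{p_i}(S_T)$ solves \eqref{CP} if $\partial_iu\in L^{p_i}(K\times(0,T))$ for all $i$ and all compact $K\subset\R^N$,
\begin{equation}\label{weak}
\iint_{S_T}A\cdot\nabla\varphi\dd x\dd t=\iint_{S_T}b(u)\,\partial_t\varphi\dd x\dd t\qquad\text{for all }\varphi\in C_o^\infty(S_T),
\end{equation}
and $b(u(\cdot,t))\to b(u_0)$ in $L^{1+1/\alpha}_{\rm loc}(\R^N)$ as $t\to0$.
\end{defin}

By \eqref{weak}, for almost every $t$ we have $b(u(\cdot,t))=b(u_0)+\nabla\cdot\int_0^tA\dd\tau$ as distributions on $\R^N$. The right-hand side is continuous in $t\in[0,T]$, and we use it to define $b(u(\cdot,t))$, and hence $\supp u(\cdot,t)$, for every $t$. It necessarily agrees with the strongly continuous representative used in \cite{CVV}.

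\subsection{Auxiliary tools}
Gagliardo's lemma, also known as the Loomis--Whitney inequality, states that for measurable $g_1,\dots,g_N\ge0$ on $\R^{N-1}$
\begin{equation}\label{LW}
\Big(\int_{\R^N}\prod_{i=1}^Ng_i(\hat x_i)^{\frac1{N-1}}\dd x\Big)^{N-1}\le\prod_{i=1}^N\norm{g_i}_{L^1(\R^{N-1})}.
\end{equation}
It follows from repeated use of H\"older's inequality; see \cite[Lemma 9.4]{Br}. From it we derive the embedding.

\begin{lem}\label{lem:embedding}
Let $H$ be a half-space of the form $\{\pm x_j>r\}$, and let $m:=1+\lambda_1/N$. Then every $w\in W^{1,1}_{\rm loc}(\R^N)\cap L^1(\R^N)$ satisfies
\[
\int_H|w|^m\dd x\le c\Big(\int_H|w|\dd x\Big)^{\frac{\bar p}N}\int_HD[w]\dd x.
\]
\end{lem}

\begin{proof}
Replacing $w$ by $\min\{|w|,k\}$ does not increase the right-hand side. By monotone convergence we may thus assume that $w$ is nonnegative and bounded. Then $I:=\int_Hw^m\dd x$ is finite, since $m>1$. We may also assume that $I>0$ and that $J:=\int_HD[w]\dd x$ is finite. Put
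\[
s_i:=1-\frac\alpha{p_i}+m\Big(1-\frac1{p_i}\Big).
\]
We have $s_i>1$ because $m(p_i-1)>\alpha$. Since $m+\alpha=\bar p(N+1)/N$, we also have
\begin{equation}\label{sum}
\sum_{i=1}^Ns_i=N(m+1)-(m+\alpha)\frac N{\bar p}=Nm-1.
\end{equation}

Let $\ell_i(x)$ be the line through $x$ parallel to the $i$th axis. For almost every $x\in H$, the function $w$ is locally absolutely continuous and integrable on the unbounded interval $\ell_i(x)\cap H$. Its infimum there is therefore zero, and so
\begin{equation}\label{line}
w(x)^{s_i}\le s_i\int_{\ell_i(x)\cap H}w^{s_i-1}|\partial_iw|\dd x_i=:g_i(\hat x_i).
\end{equation}
By the choice of $s_i$, the integrand is at most $D[w]^{1/p_i}(w^m)^{1-1/p_i}$. Hence H\"older's inequality gives $\norm{g_i}_{L^1}\le s_iJ^{1/p_i}I^{1-1/p_i}$. By \eqref{sum} and \eqref{line}, $w^m\le(w\prod_ig_i)^{1/N}$ a.e.\ in $H$. Using H\"older's inequality again and then \eqref{LW}, we get
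\[
I^N\le\Big(\int_Hw\dd x\Big)\Big(\int_{\R^N}\prod_{i=1}^Ng_i^{\frac1{N-1}}\dd x\Big)^{N-1}
\le c\Big(\int_Hw\dd x\Big)J^{\frac N{\bar p}}I^{N-\frac N{\bar p}}.
\]
Divide by $I^{N-N/\bar p}$ and raise to the power $\bar p/N$.
\end{proof}

\section{The Energy Estimate}\label{sec:energy}

The next estimate is what one obtains formally by testing with $|u|^{-\alpha}u\,\zeta^P$.

\begin{lem}\label{lem:energy}
Let $u$ be as in Theorem \ref{thm:main}. For every Lipschitz function $\zeta:\R^N\to[0,1]$ and every $t\in(0,T]$,
\begin{multline}\label{energy}
\esssup_{0<\tau<t}\int_{\R^N}|u(x,\tau)|\zeta^P\dd x+\iint_{S_t}D[u]\,\zeta^P\dd x\dd\tau\\
\le c\int_{\R^N}|u_0|\zeta^P\dd x+c\sum_{i=1}^N\iint_{S_t}|u|^{p_i-\alpha}|\partial_i\zeta|^{p_i}\dd x\dd\tau.
\end{multline}
\end{lem}

\begin{proof}
Write $\eta:=\zeta^P$, and for $\varepsilon>0$ define
\[
f(s):=\frac{s}{(|s|+\varepsilon)^\alpha},\qquad
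G(s):=\int_0^sf(\sigma)b'(\sigma)\dd\sigma=\alpha\int_0^{|s|}\Big(\frac\sigma{\sigma+\varepsilon}\Big)^\alpha\dd\sigma.
\]
Then $f\in C^1(\R)$ with $(1-\alpha)(|s|+\varepsilon)^{-\alpha}\le f'(s)\le\varepsilon^{-\alpha}$, and $0\le G(s)\uparrow\alpha|s|$ as $\varepsilon\downarrow0$. Since $f$ and $b$ are increasing,
\begin{equation}\label{convex}
G(s)-G(\sigma)\le f(s)\big(b(s)-b(\sigma)\big)\qquad\text{for all }s,\sigma\in\R.
\end{equation}

\emph{The time derivative.} Suppose first that $\zeta$ has compact support. Let $0\le\psi\in C_o^\infty(0,T)$ and $\phi:=f(u)\eta\psi$, extended by zero in time. For small $h>0$, the average $\varphi(t):=\frac1h\int_t^{t+h}\phi\dd\tau$ has compact support in $S_T$, with $\partial_i\varphi\in L^{p_i}$ and $\partial_t\varphi\in L^{1+\alpha}$. The functions $A_i$ and $b(u)$ lie locally in the dual spaces, so $\varphi$ is admissible in \eqref{weak} by mollification. Shifting the time variable and using \eqref{convex}, we find
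\begin{align*}
\iint_{S_T}A\cdot\nabla\varphi
&=-\iint_{S_T}\frac{b(u(t))-b(u(t-h))}h\,f(u(t))\,\eta\,\psi(t)\\
&\le-\iint_{S_T}\frac{G(u(t))-G(u(t-h))}h\,\eta\,\psi(t)
=\iint_{S_T}G(u)\,\eta\,\frac{\psi(t+h)-\psi(t)}h.
\end{align*}
As $h\to0$ this becomes $\iint\psi\,A\cdot\nabla(f(u)\eta)\le\iint G(u)\eta\psi'$. In other words, the function
\[
\tau\mapsto\int_{\R^N}G(u(\tau))\eta+\iint_{S_\tau}A\cdot\nabla(f(u)\eta)
\]
is nonincreasing outside a null set. By \eqref{convex} we have
\[
|G(u)-G(u_0)|\le\varepsilon^{-\alpha}(|u|+|u_0|)\,|b(u)-b(u_0)|,
\]
so H\"older's inequality and the initial condition show that the limit of this function at $\tau=0$ is $\int G(u_0)\eta\le\alpha\int|u_0|\eta$.

\emph{The elliptic term.} Put $e:=\sum_k|\partial_ku|^{p_k}$ and $\omega:=(|u|+\varepsilon)^{-\alpha}$. Since $P\ge p_i$ and $\zeta\le1$, we have $|\partial_i\eta|\le P\eta^{1-1/p_i}|\partial_i\zeta|$. Thus \eqref{structure1}, \eqref{structure2} and Young's inequality give
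\begin{align*}
A\cdot\nabla(f(u)\eta)&\ge\frac{1-\alpha}\Lambda\,\omega e\eta-\Lambda P\,\omega\sum_{i=1}^N(e\eta)^{1-\frac1{p_i}}|u||\partial_i\zeta|\\
&\ge\frac{1-\alpha}{2\Lambda}\,\omega e\eta-c\sum_{i=1}^N\omega|u|^{p_i}|\partial_i\zeta|^{p_i}.
\end{align*}
Combining the two steps, we obtain for almost every $\tau$
\begin{equation}\label{energy-eps}
\int_{\R^N}G(u(\tau))\eta+\frac{1-\alpha}{2\Lambda}\iint_{S_\tau}\omega e\eta
\le\alpha\int_{\R^N}|u_0|\eta+c\sum_{i=1}^N\iint_{S_\tau}\omega|u|^{p_i}|\partial_i\zeta|^{p_i}.
\end{equation}

\emph{Passage to the limit.} For general $\zeta$, apply \eqref{energy-eps} to $\zeta\min\{1,(2-|x|/n)_+\}$. These functions equal $\zeta$ for $|x|<n$ and have uniformly bounded gradients. Since $\omega|u|^{p_i}\le\varepsilon^{-\alpha}|u|^{p_i}\in L^1(S_T)$, we may let $n\to\infty$ by dominated convergence on the right and Fatou's lemma on the left. Hence \eqref{energy-eps} holds for $\zeta$. Finally, use $\omega|u|^{p_i}\le|u|^{p_i-\alpha}$ on the right, let $\varepsilon\downarrow0$ along a sequence by monotone convergence on the left, and take the essential supremum of each term over $\tau<t$.
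\end{proof}

\section{Support of solutions}\label{sec:support}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t\in(0,T]$ and $j\in\{1,\dots,N\}$. Write $p:=p_j$ and
\begin{equation}\label{exponents}
\theta:=\frac{N(p-\alpha-1)}{\lambda_1},\qquad
1-\theta=\frac{N(\bar p-p)+\bar p}{\lambda_1},\qquad
\delta:=\frac{\theta\bar p}N=\frac{\bar p(p-\alpha-1)}{\lambda_1}.
\end{equation}
By \eqref{range} we have $0<\theta<1$. Moreover $p-\alpha=(1-\theta)+\theta m$, with $m$ as in Lemma \ref{lem:embedding}. Let $H_r:=\{x_j>r\}$ and
\[
E(r):=\esssup_{0<\tau<t}\int_{H_r}|u(x,\tau)|\dd x+\int_0^t\!\!\int_{H_r}D[u]\dd x\dd\tau.
\]
Lemma \ref{lem:energy} with $\zeta\equiv1$ shows that $u(\cdot,\tau)\in L^1(\R^N)$ for almost every $\tau$, and that
\begin{equation}\label{start}
E(R_0)\le M:=c_0\norm{u_0}_{L^1(\R^N)}.
\end{equation}
If $M=0$ the same lemma gives $u=0$, so we assume $M>0$.

For $r\ge R_0$ and $h>0$ take $\zeta:=\min\{1,(x_j-r)_+/h\}$. Then $u_0\zeta=0$, and only the term $i=j$ remains on the right of \eqref{energy}. By H\"older's inequality and Lemma \ref{lem:embedding}, applied at almost every time,
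\begin{equation}\label{recursion}
\begin{aligned}
E(r+h)&\le\frac c{h^p}\int_0^t\!\!\int_{H_r}|u|^{p-\alpha}
\le\frac c{h^p}\Big(\int_0^t\!\!\int_{H_r}|u|\Big)^{1-\theta}\Big(\int_0^t\!\!\int_{H_r}|u|^m\Big)^\theta\\
&\le\frac{c_1}{h^p}\big(tE(r)\big)^{1-\theta}\big(E(r)^{1+\frac{\bar p}N}\big)^\theta
=\frac{c_1t^{1-\theta}}{h^p}\,E(r)^{1+\delta}.
\end{aligned}
\end{equation}
Now define
\[
r_0:=R_0,\qquad r_{n+1}:=r_n+\big(2c_1t^{1-\theta}(2^{-n}M)^\delta\big)^{1/p}.
\]
By \eqref{start}, \eqref{recursion} and induction, $E(r_n)\le2^{-n}M$ for all $n$. The sequence $r_n$ increases to
\[
R_0+\frac{(2c_1)^{1/p}}{1-2^{-\delta/p}}\,M^{\frac\delta p}\,t^{\frac{1-\theta}p},
\]
which by \eqref{exponents} is at most $R_j(t)$ for a suitable $\gamma=\gamma(N,\alpha,\Lambda,p_1,\dots,p_N)$. As $E$ is nonincreasing, $E(R_j(t))=0$. Thus $b(u(\cdot,\tau))$ vanishes on $\{x_j>R_j(t)\}$ for almost every $\tau<t$, and also for $\tau=t$ by continuity in the sense of distributions. The same argument applies with $-x_j$ in place of $x_j$, and $j$ was arbitrary.
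\end{proof}

\begin{rem}
The $L^1$-norm can be replaced by $\int|u|^q$ for any $q\in(\alpha,\alpha+1]$, provided that $\alpha+1<p_i<\bar p(1+q/N)$ for all $i$. Put $\beta:=\alpha+1-q\in[0,1)$ and $\lambda_q:=N(\bar p-\alpha-1)+q\bar p$. Use $\beta$ instead of $\alpha$ in the definitions of $f$, $\omega$, $D$ and $s_i$, and take $m:=q+\lambda_q/N$ and $\theta:=N(p_j-\alpha-1)/\lambda_q$. Then
\[
G(s)\uparrow\frac\alpha q|s|^q,\qquad\sum_{i=1}^Ns_i=Nm-q,\qquad p_j-\beta=(1-\theta)q+\theta m.
\]
If some $s_i$ lies in $(0,1)$, then \eqref{line}, with the integral taken over $\{w>0\}$, follows by differentiating $\max\{w,\kappa\}^{s_i}$ and letting $\kappa\downarrow0$. The other steps are unchanged and give the radius
\[
R_0+\gamma_q\Big(\int_{\R^N}|u_0|^q\dd x\Big)^{\frac{\theta\bar p}{Np_j}}t^{\frac{1-\theta}{p_j}}.
\]
The exponent of $t$ increases strictly with $q$, and a datum as in Theorem \ref{thm:main} has $\int|u_0|^q<\infty$ for $q<1$. Taking $q$ slightly below $1$, we see that a fixed global solution does not attain the rate of Theorem \ref{thm:main} as $t\to\infty$. For this reason we do not describe that rate as optimal.
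\end{rem}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem{AT} D. Andreucci and A.~F. Tedeev, \emph{Asymptotic properties of solutions to the Cauchy problem for degenerate parabolic equations with inhomogeneous density on manifolds}, arXiv:2008.12666.

\bibitem{ADS} S.~N. Antontsev, J.~I. D\'iaz and S. Shmarev, \emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, Boston, 2002.

\bibitem{Br} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{CVV} S. Ciani, V. Vespri and M. Vestberg, \emph{Boundedness, ultracontractive bounds and optimal evolution of the support for doubly nonlinear anisotropic diffusion}, Ann. Mat. Pura Appl. \textbf{205} (2026), 181--231. Statements and numbering refer to the version of June 2023, arXiv:2306.17152.

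\bibitem{DGG} R. Dal Passo, L. Giacomelli and G. Gr\"un, \emph{A waiting time phenomenon for thin film equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{30} (2001), 437--463.

\bibitem{DT} S.~P. Degtyarev and A.~F. Tedeev, \emph{Bilateral estimates for the support of a solution of the Cauchy problem for an anisotropic quasilinear degenerate equation}, Ukr. Mat. Zh. \textbf{58} (2006), 1477--1486.

\bibitem{DMV} F.~G. D\"uzg\"un, S. Mosconi and V. Vespri, \emph{Anisotropic Sobolev embeddings and the speed of propagation for parabolic equations}, J. Evol. Equ. \textbf{19} (2019), 845--882; arXiv:1808.05395.

\bibitem{GG} L. Giacomelli and G. Gr\"un, \emph{Lower bounds on waiting times for degenerate parabolic equations and systems}, Interfaces Free Bound. \textbf{8} (2006), 111--129.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier \textbf{15} (1965), 189--258.

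\end{thebibliography}

\end{document}
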